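\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\renewcomm\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\let\phi\varphi

\title{Proof of Chen's infinite log-concavity conjecture for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, once $n$ is large, the numbers of permutations of $n$ letters with longest increasing subsequence of length $1,2,\ldots,n$ form an infinitely log-concave sequence. This settles a 2008 conjecture of Chen for all but finitely many $n$.
\end{abstract}

\maketitle
\tableofcontents

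\section{Introduction}

A nonnegative sequence $(a_k)$ is log-concave when $(\LL a)_k:=a_k^2-a_{k-1}a_{k+1}$ is nonnegative as well. Following Boros and Moll \cite{BM}, it is \emph{infinitely log-concave} when every iterate $\LL^ia$ is nonnegative. The two general tools for proving this are a finite test \cite{CC,MS}, suited to one sequence at a time, and Br\"and\'en's theorem \cite{Br} on real-rooted polynomials. Chen \cite{Chen} conjectured that the distribution of the length of the longest increasing subsequence of a permutation of $n$ letters is log-concave, and further that it is infinitely log-concave. B\'ona, Lackner and Sagan \cite{BLS} verified both conjectures for $n\leq 50$, and found that real-rootedness fails at $n=12$.

The first conjecture is now a theorem. Baslingker, Krishnapur and Madiman \cite{BKM} proved a Poissonized version, together with the log-concavity of the limiting Tracy--Widom density, which Deift had obtained on a half-line (see \cite{BLS}). Xia \cite{Xia} proved the conjecture for $n\geq 10^{10^{65}}$, and Li \cite{Li} then proved it for all $n$. These results concern a single application of $\LL$, and for large $n$ we know of no earlier result covering even $\LL^2$. Here we prove the second conjecture for all large $n$, by developing the method that Alpoge \cite{Al} used for a conjecture of Stanley and Zanello on partitions.

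\section{Preliminaries}

We use $A\ll B$ and $A=O(B)$ interchangeably, and $A\asymp B$ when $A\ll B\ll A$. The letter $c$ stands for a positive constant that may change from line to line. Finite sequences are padded with zeros, and $\Delta^2a_k:=a_{k+1}-2a_k+a_{k-1}$.

Let $u_k(n)$ count the permutations of $n$ letters with no increasing subsequence longer than $k$. Then $u_k(n)=\E|\tr U|^{2n}$ for a Haar-random $k\times k$ unitary matrix $U$ \cite{Ge,Ra}. Thus
\[
D_k(t):=\sum_{n\geq 0}u_k(n)\frac{t^{2n}}{n!^2}=\E\, e^{2t\Re\tr U},
\]
and for real $t$ and $\phi$ we have
\begin{align}\label{minor}
|D_k(te^{i\phi})|\leq D_k(t\cos\phi)\leq e^{t^2\cos^2\phi}.
\end{align}
Put $P_k:=D_k-D_{k-1}$. We need two further descriptions of these functions.

The first is by Bessel functions \cite{BOO}. With $H_\nu(t):=(J_{\nu+i+j+1}(2t))_{i,j\geq 0}$,
\begin{align}\label{fred}
D_\nu(t)=e^{t^2}\det(1-H_\nu(t)^2)
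\end{align}
for integers $\nu\geq 0$. We use \eqref{fred} to define $D_\nu$ and $P_\nu$ for complex $\nu$ and $\Re t>0$. Also put $G_\nu(t):=e^{t^2}\sum_{l\geq 0}J_{\nu+l}(2t)^2$. By \cite{BOO}, $G_k(t)$ is the sum of $(t^{|\lambda|}\dim\lambda/|\lambda|!)^2$ over the partitions $\lambda$ having $\lambda_i-i=k-1$ for some $i$. The terms with $i=1$ make up $P_k$, so $G_k-P_k$ has nonnegative Taylor coefficients. Debye's formula, in its uniform version for complex order \cite{Ol}, reads
\begin{align}\label{debye}
J_\nu(2\tau)^2=(1+o(1))\frac{e^{\Psi}}{2\pi W},\qquad W:=\sqrt{\nu^2-4\tau^2},\quad \Psi:=2W-2\nu\log\frac{\nu+W}{2\tau}.
\end{align}
It holds when $|W|^3/|\nu|^2\to\infty$ and the arguments of $\nu,\tau,W$ tend to $0$.

The second is by the discrete Painlev\'e II equation. For $t>0$ there is exactly one real sequence $x_j=x_j(t)$ with $x_0=1$ and
\begin{align}\label{dp}
|x_j|<1,\qquad x_{j-1}+x_{j+1}=\frac{jx_j}{t(1-x_j^2)}\qquad(j\geq 1).
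\end{align}
Up to signs it consists of the Verblunsky coefficients of the weight $e^{2t\cos\theta}$ \cite{DH,VA}. It satisfies the Toeplitz lattice identities (see \cite{AvM,TW2})
\begin{align}\label{toda}
\frac{D_{j-1}D_{j+1}}{D_j^2}=1-x_j^2,\quad t\partial_t\log\frac{D_j}{D_{j-1}}=2tx_jx_{j-1},\quad (t\partial_t)^2\log D_j=4t^2(1-x_j^2).
\end{align}
With $\Phi(a):=2a/(1+\sqrt{1+4a^2})$, equation \eqref{dp} becomes $x_j=\Phi(\frac tj(x_{j-1}+x_{j+1}))$. (For earlier fixed point arguments for \eqref{dp}, see \cite{VA}.) Iterating this increasing map from the constant sequence $1$ gives a decreasing limit, which is $x$ by uniqueness. Hence $x_j$ is positive, nonincreasing in $j$ and nondecreasing in $t$. In particular
\begin{align}\label{V}
V_j:=\frac{x_{j-1}+x_{j+1}}{x_j}=\frac{j}{t(1-x_j^2)}\geq 1.
\end{align}

Finally, $e^{-t^2}D_k(t)\to F(s)$ when $t\to\infty$ and $(k-2t)/t^{1/3}\to s$ \cite{BDJ}. Here $F$ is the Tracy--Widom distribution function, which is entire, and we write $f:=F'$. By \cite{TW1},
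\begin{align}\label{tw}
\frac{F'}{F}=\int_s^\infty q^2=(q')^2-sq^2-q^4,
\end{align}
where $q$ is the Hastings--McLeod solution of $q''=sq+2q^3$. This solution is positive on $\R$ \cite{HM}. As $s\to\infty$ in the sectors $|\arg s|\leq\pi/6$ and $|\arg(-s)|\leq\pi/6$ respectively, it satisfies \cite[Ch.~11]{FIKN}
\begin{align}\label{hm}
q(s)\sim\operatorname{Ai}(s),\qquad q(s)=\sqrt{-s/2}\,\bigl(1+O(|s|^{-3/2})\bigr).
\end{align}

\section{Main result}

Let $\ell_{n,k}:=u_k(n)-u_{k-1}(n)$ be the number of permutations of $n$ letters whose longest increasing subsequence has length $k$, and let $\ell_n:=(\ell_{n,1},\ldots,\ell_{n,n})$.

\begin{thm}[Cf.\ \cite{Chen} and Section 6.4 of \cite{BLS}]\label{main}
There is an $n_0$ such that $(\LL^i\ell_n)_k>0$ for all $n\geq n_0$, all $i\geq 0$ and all $1\leq k\leq n$.
\end{thm}

The threshold $n_0$ does not depend on $i$. It comes from compactness and we give no value for it, so Chen's conjecture remains open for $50<n<n_0$. The proof also shows that the Tracy--Widom density is infinitely log-concave: all its iterates under $\psi\mapsto(\psi')^2-\psi\psi''$ are positive on $\R$.

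The plan is as follows. Alpoge \cite{Al}, in the line of Odlyzko and Richmond \cite{OR}, reads Cauchy's integral for a coefficient as a function of a continuous index. He rescales this function to a limiting density and transfers a strict inequality back from the limit, treating the edges separately. We need about $\log n$ iterations of $\LL$, so no fixed number of derivatives will do. We therefore make the index \emph{complex}. Each iteration roughly doubles $-\Delta^2\log a_k$, and this gain pays for the loss in Cauchy's estimates. The problem thus reduces to a property of the local limit, which we call stability. Away from the two tails the local limit is either a Gaussian, for which stability is trivial, or the Tracy--Widom density, for which we prove it last.

\section{Proof of Theorem \ref{main}}

\subsection{Localizing the problem.}

Let $a$ be positive on an interval of integers and zero elsewhere. Its \emph{curvature} is $m_k:=-\Delta^2\log a_k$ at interior points of the interval, and $m_k:=+\infty$ at all other points. If $m>0$ everywhere, then $(\LL a)_k=a_k^2(1-e^{-m_k})$ is positive on the same interval and has curvature
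\[
Tm:=2m-\Delta^2\log(1-e^{-m}).
\]
The entry $(Tm)_k$ is defined, and continuous, for $m_{k-1},m_k,m_{k+1}\in(0,\infty]$. Dropping the contributions of the two neighbors gives
\begin{align}\label{persist}
m_k>1\quad\Longrightarrow\quad (Tm)_k\geq 2\log(e^{m_k}-1)\geq m_k+0.08.
\end{align}
This is a pointwise form of the test of \cite{CC,MS}.

Call $k$ \emph{good} if, for some $I\geq 0$, the entries $(T^im)_k$ are defined and positive for $i\leq I$ and $(T^Im)_k>1$. For a given $I$ this is an open condition on finitely many entries of $m$. If every $k$ is good, then $T^im>0$ everywhere for every $i$. Indeed, by induction on $i$, positivity at $k$ comes from goodness when $i\leq I(k)$ and from \eqref{persist} afterwards. So it is enough to show that every $k$ is good for $\ell_n$ once $n$ is large.

Let $A$ be holomorphic and nonzero near $0$, and set
\begin{align}\label{cont}
M_0:=-(\log A)'',\qquad M_{i+1}:=M_i-2^{-i-1}(\log M_i)''.
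\end{align}
Thus $2^iM_i$ is the curvature of the $i$th iterate of $A$ under $\psi\mapsto(\psi')^2-\psi\psi''$. Call $A$ \emph{stable} if there are a disc about $0$ and a constant $B$ such that, for all $i$, we have $M_i(0)>0$ and $M_i$ is holomorphic on the disc with $B^{-1}\leq|M_i|\leq B$. For example, $e^{-z^2/2}$ is stable.

\begin{lem}\label{transfer}
Suppose that, along a sequence of pairs $(n,k)$, there are real numbers $\alpha,\beta$ and $R\to\infty$ such that
\[
\ell_{n,k+j}=e^{\alpha+\beta j}\left(A_R(j/R)+O(e^{-\log^3R})\right)\qquad(|j|\leq\log^2R),
\]
where the $A_R$ are holomorphic on a fixed disc about $0$ and converge uniformly there to a stable function. Then $k$ is eventually good for $\ell_n$.
\end{lem}

\begin{proof}
Let $\delta^2\psi(z):=R^2(\psi(z+1/R)-2\psi(z)+\psi(z-1/R))$, which is an average of $\psi''$ over $[z-1/R,z+1/R]$. Define
\[
\tilde M_0:=-\delta^2\log A_R,\qquad \tilde M_{i+1}:=\tilde M_i-2^{-i-1}\delta^2\log(1-e^{-w_i}),\qquad w_i:=2^iR^{-2}\tilde M_i.
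\]
The sequences $j\mapsto w_i(j/R)$ then form an orbit of $T$. Choose $r>0$ so small that $|M_i/M_i(0)-1|\leq 1/8$ on $|z|<2r$ for all $i$. For each fixed $i$ we have $\tilde M_i\to M_i$ locally uniformly on this disc.

Fix a large $i_0$, put $b:=M_{i_0}(0)$, and define $I$ by $2\leq 2^Ib/R^2<4$. Let $r_{i_0}:=r$ and $r_{i+1}:=r_i-2^{-i/3}-1/R$. We claim that $|\tilde M_i/b-1|\leq 1/3$ on $|z|\leq r_i$ for $i_0\leq i\leq I$. For $i=i_0$ this eventually holds with $1/4$ in place of $1/3$. If it holds for $i$, then $|w_i|<6<2\pi$, so that $\log(1-e^{-w_i})=\log(2^ib/R^2)+O(1)$ with an absolute constant. Cauchy's estimate gives $\tilde M_{i+1}-\tilde M_i\ll 2^{-i/3}$ on $|z|\leq r_{i+1}$. If $i_0$ is large in terms of $B$ and $r$, these increments sum to less than $b/12$, and all $r_i\geq r/2$. The claim follows.

On $|z|\leq r/2$ we now have $\Re w_i\gg R^{-2}$ for $i\leq I$, and $\Re w_I\geq 4/3$. The true curvature $m_{k+j}$ differs from $w_0(j/R)$ by $O(e^{-\log^3R})$. The derivative of $\log(1-e^{-w})$ is at most $1/\Re w$ in modulus. So each application of $T$ multiplies the error by $O(R^2)$ and shortens the range of $j$ by one at each end. Since $I\ll\log R$, the errors remain $o(R^{-2})$, and $k$ is good.
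\end{proof}

\begin{lem}\label{stable}
For every real $s_0$, the function $z\mapsto f(s_0+z)$ is stable.
\end{lem}

We postpone the proof to Section \ref{twsec}.

If the theorem fails, there is a sequence of pairs $(n,k)$, with $n\to\infty$ and $1<k<n$, in which $k$ is never good. We pass to subsequences freely, and limits and implied constants refer to this sequence. Put $s:=(k-2\sqrt n)/n^{1/6}$.

When $s\to-\infty$, choose $t>0$ so that the probability distribution
\[
p_j(N):=\frac{u_j(N)t^{2N}}{N!^2D_j(t)}\qquad(N\geq 0)
\]
has mean $n$ for $j=k$. By \eqref{toda} its variance is then $t^2(1-x_k^2)$, and
\begin{align}\label{mean}
t^2(1-x_k(t)^2)\leq n=\int_0^t2\tau(1-x_k(\tau)^2)\,d\tau\leq t^2.
\end{align}
We may assume that one of the following holds:
\begin{enumerate}
\item[(i)] $n-k$ is constant;
\item[(ii)] $s\to-\infty$ and $k/t\to 0$;
\item[(iii)] $s\to s_0\in\R$;
\item[(iv)] $s\to+\infty$ and $n-k\to\infty$;
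\item[(v)] $s\to-\infty$ and $k\gg t$.
\end{enumerate}
In each case we show that $k$ is eventually good. In the last three we use
\begin{align}\label{cauchy}
\ell_{n,\nu}=\frac{n!^2}{\pi t^{2n}}\int_{-\pi/2}^{\pi/2}P_\nu(te^{i\phi})e^{-2in\phi}\,d\phi
\end{align}
for integers $\nu$ near $k$ and a suitable $t$. The \emph{major arc} is $|\phi|\leq\phi_0:=t^{-4/5}$, and the rest is the \emph{minor arc}.

\subsection{Handling the tails.}

Consider case (i). For fixed $j$, the Robinson--Schensted correspondence and the hook formula give $\ell_{n,n-j}\sim n^{2j}/j!$. By openness it suffices to show that every $j$ is good for $a_j:=1/j!$.

Br\"and\'en \cite{Br} proved that $\LL$ preserves the coefficient sequences of polynomials with only real negative zeros. Apply this to $(1+z/N)^N$ and let $N\to\infty$. Each $\LL^ia$ is then a P\'olya frequency sequence (its Toeplitz matrix is totally nonnegative), and it satisfies Newton's inequalities $jb_j^2\geq(j+1)b_{j-1}b_{j+1}$. By induction it is positive, with positive curvature.

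Suppose that $j\geq 1$ is the least index that is not good. The curvature of $\LL^ia$ at $j$ is then at most $1$ for all $i$, while that at $j-1$ tends to infinity by \eqref{persist}. Choose $\alpha_i,\beta_i>0$ so that $l\mapsto\alpha_i\beta_i^l(\LL^ia)_{j-1+l}$ equals $1$ at $l=0,1$. A subsequence converges termwise to a P\'olya frequency sequence $b$ with $b_0=b_1=1$ and $b_l=0$ for $l<0$. Newton's inequalities give $b_{l+1}\leq jb_l/(j+l)$ for $l\geq 0$, so $\sum b_lz^l$ is entire. By Edrei's theorem \cite{Ed} it therefore equals $e^{\gamma z}\prod(1+r_hz)$ with $\gamma,r_h\geq 0$ and $\gamma+\sum r_h=1$. Writing $\pi_d:=\sum r_h^d\in[0,1]$, we find
\[
(\LL b)_0=1,\qquad(\LL b)_1=\frac{1+\pi_2}{2},\qquad(\LL b)_2=\frac{1+3\pi_2^2-4\pi_3}{12}\leq\frac{(\LL b)_1^2}{3}.
\]
Since $\log 3>1$, this contradicts the choice of $j$.

Now consider case (ii). The moments $u_j(N)$ are log-convex in $N$. Hence, for any $j\geq 1$ and any $N_0$, the function $\log p_j(N)+2(N-N_0)^2/n$ is convex on $N\geq n/2$. If $|N_0-n|\leq 4\sqrt n$, it follows that $p_j(N)\geq e^{-2}p_j(N_0)$ for $\lfloor\sqrt n\rfloor$ consecutive $N$ on one side of $N_0$. Thus $p_j(N_0)\ll n^{-1/2}$.

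By \eqref{mean} and Chebyshev's inequality, some $N_1$ with $|N_1-n|\leq 2\sqrt n$ has $p_k(N_1)\gg n^{-1/2}$. Convexity then gives $p_k(n)\gg p_k(N_1)^2/p_k(2N_1-n)\gg n^{-1/2}$. By \eqref{toda} and \eqref{V},
\[
\frac{u_{k-1}(n)u_{k+1}(n)}{u_k(n)^2}=(1-x_k^2)\frac{p_{k-1}(n)p_{k+1}(n)}{p_k(n)^2}\ll\frac kt\to 0.
\]
As $u_{k+1}\geq u_k$, this forces $u_{k-1}(n)=o(u_k(n))$, and so $\ell_{n,k}\sim u_k(n)$. Hence $m_k\to\infty$, and $k$ is good with $I=0$.

\subsection{Handling the bulk.}

In case (iii) take $t:=\sqrt n$ and $R:=t^{1/3}$. Let $\nu=2t+Rz$ and $\tau=te^w$, with $z$ in a compact subset of $\C$ and $|w|\leq R^{-2}$. For $l\geq 0$ we use Schl\"afli's integral
\[
J_{\nu+l}(2\tau)=\frac{1}{2\pi i}\int_{\infty-\pi i}^{\infty+\pi i}e^{2\tau\sinh v-(\nu+l)v}\,dv.
\]
Take the contour to consist of the segment $v=1/R+i\theta$, $|\theta|\leq\pi$, and the rays $v=y\pm\pi i$, $y\geq 1/R$. The real part of the exponent is at most $-cR^2\theta^2+O(1+R|\theta|)-l/R$ on the segment, and at most $-(t+l)y+O(R)$ on the rays. Hence $J_{\nu+l}(2\tau)\ll R^{-1}e^{-l/R}$.

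It follows that $H_\nu(\tau)$ has bounded Hilbert--Schmidt norm, so $F_t(z,w):=\det(1-H_\nu(\tau)^2)$ is bounded. By Montel's theorem and the limit theorem of \cite{BDJ}, $F_t(z,0)\to F(z)$ locally uniformly on $\C$. On the major arc $R^2|w|\to 0$, so by the Schwarz lemma $F_t(z,w)$ has the same limit there. Differencing in $\nu$, we get
\[
Re^{-\tau^2}P_{k+Rz}(\tau)\to f(s_0+z)
\]
uniformly for $|z|\leq 1$ and $\tau$ on the major arc. There we also have $\tau^2-2in\phi=t^2-(2+o(1))t^2\phi^2$. So the major arc part of \eqref{cauchy} is a holomorphic function of $z=(\nu-k)/R$ which, suitably normalized, tends to $f(s_0+z)$. By \eqref{minor}, the minor arc contributes a relative error $O(e^{-ct^{2/5}})$ at integers $\nu$. Lemmas \ref{transfer} and \ref{stable} finish this case.

The convergence of $F_t$ holds as $t\to\infty$ through all real values. Together with \eqref{toda} and $(\log F)''=-q^2$, it shows that $t^{1/3}x_j\to q(1)>0$ for $j=\lceil 2t+t^{1/3}\rceil$. By monotonicity,
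\begin{align}\label{edge}
x_j\gg t^{-1/3}\qquad(j\leq 2t+t^{1/3}).
\end{align}

\subsection{Handling the right flank.}

In case (iv) put $\Lambda:=2+\sqrt{k^2-4n+4}\leq k$ and $t:=\sqrt{n-\Lambda}$. Then $\Lambda^2=k^2-4t^2$ and $n-k\leq t^2\leq n$, so $t\to\infty$. Set
\[
d:=k-2t,\qquad\lambda:=2\log\frac{k+\Lambda}{2t}\geq\frac{2\Lambda}{k},\qquad\frac{1}{R^2}:=\frac2\Lambda+\frac{k^2}{\Lambda^2t^2}.
\]
We have $\Lambda^2\asymp dk$ and $d\geq k-2\sqrt n$. Treating $k\leq 4\sqrt n$ and $k>4\sqrt n$ separately, one obtains
\begin{align}\label{sizes}
d^3/k\to\infty,\qquad R\to\infty,\qquad R\leq t,\qquad R=o(d),\qquad\phi_0=o(d/k).
\end{align}

Let $|\nu-k|\leq R$, and let $\tau=te^w$ with $w=i\phi$ on the major arc. By \eqref{sizes}, formula \eqref{debye} applies uniformly to all the orders $\nu+l$ with $l\geq 0$, and $W\sim\sqrt{(k+l)^2-4t^2}$ for these. We have
\begin{align}\label{derivs}
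\Psi_\nu=-2\log\frac{\nu+W}{2\tau},\quad\Psi_w=2W,\quad\Psi_{\nu\nu}=-\frac2W,\quad\Psi_{\nu w}=\frac{2\nu}{W},\quad\Psi_{ww}=-\frac{8\tau^2}{W}.
\end{align}
In particular $\Psi_\nu=-\lambda+o(\Lambda/k)$ at $(\nu,\tau)$. Along the ray $\nu+l$, the derivative $\Psi_{\nu\nu}$ has negative real part and is $o(\Lambda^2/k^2)$. Thus, with all Bessel functions evaluated at $2\tau$, we have $J_{\nu+l}^2\sim e^{-\lambda l}J_\nu^2$ for $l\ll 1+1/\lambda$, and $J_{\nu+l}^2\ll e^{-\lambda l/2}|J_\nu|^2$ for all $l$. The vector $v:=(J_{\nu+l})_{l\geq 0}$ therefore satisfies
\[
v^{\mathsf T}v\sim\frac{J_\nu^2}{1-e^{-\lambda}},\qquad\|v\|^2\ll|v^{\mathsf T}v|.
\]

Next, $\Psi(k,t)=-\int_{2t}^k2\operatorname{arcosh}(y/2t)\,dy$ lies in $[-\lambda d,-\lambda d/2]$, since the integrand is increasing and concave. Also $\Psi(\nu,\tau)=\Psi(k,t)+o(\lambda d)$. As $\lambda^2\Lambda$ and $\lambda d$ tend to infinity,
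\[
\|H_\nu(\tau)\|_{\mathrm{HS}}^2\ll\lambda^{-2}|J_\nu|^2\ll e^{-\lambda d/3}\to 0.
\]
The identity $H_{\nu-1}^2=H_\nu^2+vv^{\mathsf T}$ gives $P_\nu=D_\nu\cdot v^{\mathsf T}(1-H_\nu^2)^{-1}v$. Hence
\begin{align}\label{PG}
P_\nu(\tau)=\bigl(1+O(e^{-\lambda d/3})\bigr)G_\nu(\tau)\sim\frac{e^{\tau^2+\Psi(\nu,\tau)}}{2\pi\Lambda(1-e^{-\lambda})}.
\end{align}
Write $\nu=k+Rz$ and $w=iu/(2t)$. Since $t^2+\Lambda=n$, Taylor's theorem and \eqref{derivs} yield
\[
P_\nu(\tau)e^{-2nw}=P_k(t)\exp\left(-\lambda Rz-\frac{R^2z^2}{\Lambda}+\frac{iRk}{\Lambda t}zu-\frac{u^2}{2}+o(1+u^2)\right).
\]
Integrate over $|u|\leq 2t^{1/5}$. By the choice of $R$, the major arc part of \eqref{cauchy} is a constant times $e^{-\lambda Rz}(e^{-z^2/2}+o(1))$.

To apply Lemma \ref{transfer}, it now suffices to show that $P_j(te^{i\phi})\ll e^{-t^c}P_j(t)$ on the minor arc, for integers $j$ with $|j-k|\leq R$. If $s\leq n^{1/10}$, then $t=\sqrt n+O(1)$ and $\lambda d\ll t^{3/10}$. So \eqref{PG} gives $P_j(t)\geq e^{t^2-O(t^{3/10})}$, and \eqref{minor} is enough.

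If $s>n^{1/10}$, then $\lambda d\gg t^{3/10}$ and $d^2/k\to\infty$. Since $G_j-P_j$ has nonnegative coefficients, \eqref{PG} shows that it is $O(e^{-\lambda d/3}P_j(t))$ on the whole circle. To bound $G_j$, let $h\geq j$ and recall that
\[
J_h(2te^{i\phi})=\frac{(te^{i\phi})^h}{h!}\prod_{r\geq 1}(1-b_re^{2i\phi}),\qquad 0<b_r<\frac{4t^2}{h^2},\qquad\sum_rb_r=\frac{t^2}{h+1}.
\]
Here $|1-b_re^{2i\phi}|^2=(1-b_r)^2+4b_r\sin^2\phi$, and $\sum b_r/(1-b_r)^2\ll t^2k/d^2=o(t^2)$. Summing over $h$ and including the factor $e^{\tau^2}$, we get $|G_j(te^{i\phi})|\leq e^{-t^2\sin^2\phi}G_j(t)$. This finishes case (iv).

\subsection{Handling the left flank.}

In case (v), \eqref{mean} gives $t\geq\sqrt n$. Hence $t\asymp k\asymp\sqrt n$ and $(2t-k)/t^{1/3}\to\infty$. Here we make the index complex by perturbing \eqref{dp}. Put $\eta:=t^{-1/3}$ and $K:=\lceil t^{1/3}\rceil$. Summation by parts gives
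\[
\sum_{0<l<K}\sin\frac{\pi l}{K}\left(V_{j+l}-2\cos\frac\pi K\right)x_{j+l}\geq 0,
\]
so some $V_{j+l}$ is at least $2\cos(\pi/K)$. By \eqref{V} and monotonicity, $1-x_j^2\leq j/2t+O(\eta^2)$ for $j\leq 3t$. Combining this with \eqref{edge},
\begin{align}\label{lower}
x_j^2\gg\eta^2+|1-j/2t|\qquad(j\leq 2t+t^{1/3}).
\end{align}
Thus $x_k/\eta\to\infty$. Also $x_k\leq\Phi(2t/k)$ is bounded away from $1$.

\begin{lem}\label{contract}
There are absolute constants $\alpha,\eps,c_1,c_2\in(0,1)$ with the following property for large $t$. Let $\omega_j:=x_j^{1-\alpha}\eta^\alpha$, let $\xi_j\in\C$ satisfy $|\xi_j|\leq c_2\eta^2$, and put
\[
\mathcal S(y)_j:=\Phi\left((1+\xi_j)\frac tj(y_{j-1}+y_{j+1})\right)\qquad(j\geq 1).
\]
Whenever $|y_i-x_i|\leq\eps\omega_i$ for $i=j\pm1$, we have
\begin{align}\label{row}
\sum_{i=j\pm1}\frac{\omega_i}{\omega_j}\left|\frac{\partial\mathcal S(y)_j}{\partial y_i}\right|\leq 1-c_1(x_j^2+\eta^2).
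\end{align}
With $y_0=1$ held fixed, the iterates of $\mathcal S$ starting at $x$ converge, uniformly in $\xi$, to a fixed point with $|y_j-x_j|\leq\eps\omega_j/2$.
\end{lem}

\begin{proof}
Let $a_j:=x_j/(1-x_j^2)$, so that $\Phi'(a_j)=(1-x_j^2)^2/(1+x_j^2)$. Concavity gives $\omega_{j-1}+\omega_{j+1}\leq 2(V_j/2)^{1-\alpha}\omega_j$. So at $y=x$ and $\xi=0$ the left side of \eqref{row} is at most
\[
\frac{1-x_j^2}{1+x_j^2}\left(\frac{2}{V_j}\right)^\alpha.
\]
By \eqref{V}, $2/V_j\leq\min(2,2t/j)$. This is at most $1-\eta^2/3$ for $j\geq 2t+t^{1/3}$, and at most $1+O(x_j^2)$ for smaller $j$ by \eqref{lower}. For small fixed $\alpha$ the display is therefore at most $\exp(-c(x_j^2+\eta^2))$.

For general $y$ and $\xi$, with $c_2\leq\eps$, the argument $a$ of $\Phi$ satisfies $a-a_j\ll\eps(1+a_j)(x_j+\eta)$, because $a_j\leq(1+a_j)x_j$ and $\omega_j\leq x_j+\eta$. On the disc $|a-a_j|\leq(1+a_j)/10$, the function $\Phi$ is holomorphic and $\Phi''/\Phi'\ll|a|/(1+a_j)^2$. Hence $\log(\Phi'(a)/\Phi'(a_j))\ll\eps(x_j^2+\eta^2)$, and \eqref{row} follows for small $\eps$.

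Finally, $\mathcal S(x)_j-x_j\ll c_2\eta^2x_j\leq c_2(x_j^2+\eta^2)\omega_j$. For small $c_2$, this and \eqref{row} show that $\mathcal S$ is a contraction of the ball of radius $\eps/2$ about $x$ in the norm $\sup_j|y_j|/\omega_j$.
\end{proof}

Apply the lemma with $1+\xi_j=e^w/(1+\zeta/\max(j,k/2))$. We obtain a fixed point $y_j(\zeta,w)$, holomorphic for $|\zeta|\leq c/\eta$ and $|w|\leq c\eta^2$. For $\zeta=0$ and real $w$, uniqueness in \eqref{dp} gives $y_j(0,w)=x_j(te^w)$. Thus $x_j(te^w)$ continues holomorphically to $|w|\leq c\eta^2$. By \eqref{toda} so does $\log D_j(te^w)$, and the identities \eqref{toda} persist.

Cauchy's estimate gives $t\partial_tx_j\ll\omega_j/\eta^2$. By \eqref{toda}, $4t^2(x_{j-1}^2-x_j^2)=t\partial_t(2tx_jx_{j-1})$, and so
\begin{align}\label{lip}
0\leq x_{j-1}-x_j\ll\eta\,\omega_{j-1}.
\end{align}

Let $L:=\lceil\log^2t\rceil+2$, and let $0\leq l\leq 2L$ be an integer. By \eqref{lip}, the sequences $j\mapsto x_{j+l}(te^w)$ and $j\mapsto y_j(l,w)$ both lie within $\eps\omega_j$ of $x_j$. They solve the same equation for $j\geq k/2$. By \eqref{row}, their weighted distance on $\{j\geq i\}$ shrinks by a factor $1-c_1\eta^2$ each time $i\geq k/2$ increases by one. Consequently $X(\zeta,w):=y_{k-L}(L+\zeta,w)$ satisfies
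\begin{align}\label{interp}
X(l,w)=x_{k+l}(te^w)+O(e^{-ct^{1/3}})\quad(|l|\leq L),\qquad X(\zeta,w)\sim x_k.
\end{align}
The second relation holds uniformly for $|\zeta|\leq c/\eta$ and $|w|\leq c\eta^2$, by \eqref{lip} and $\omega_{k-L}=o(x_{k-L})$.

Define $R$ by $R^{-2}=-\log(1-x_k^2)$, so that $R\asymp 1/x_k=o(t^{1/3})$. Let $r(w):=\log(D_k/D_{k-1})(te^w)$. By \eqref{toda},
\begin{align}\label{Dl}
D_{k+l}(te^w)=D_k(te^w)e^{lr(w)-B_l(w)},
\end{align}
where $B_{-1}=B_0=0$ and $\Delta^2B_l=-\log(1-x_{k+l}(te^w)^2)$. Since $D_j\to e^{t^2}$ as $j\to\infty$, \eqref{toda}, \eqref{lip} and \eqref{interp} give
\[
r(0)=-\sum_{j\geq k}\log(1-x_j^2)\gg t^{1/3}x_k^2,\qquad r'(w)\sim 2tx_k^2.
\]
Thus $Rr(0)\to\infty$, and $r(w)\sim r(0)$ on the major arc.

If $R\to\infty$, we interpolate $B_l$ by a formula of Abel--Plana type. Let $Y:=\log^4R$ and
\[
\mathcal M\psi(\zeta):=\int_{-Y}^Y\psi(\zeta+iy)\frac{\pi\,dy}{2\cosh^2\pi y}.
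\]
Integrating $\psi(\zeta+v)\pi^2/\sin^2\pi v$ around the rectangle with corners $\pm\frac12\pm iY$ gives
\[
\mathcal M\psi(\zeta+\tfrac12)-\mathcal M\psi(\zeta-\tfrac12)=\psi'(\zeta)+O(e^{-2\pi Y}\sup|\psi|).
\]
Take $\psi''=-\log(1-X^2)\sim R^{-2}$, with $\psi(0)=\psi'(0)=0$. Let $B_\zeta(w)$ be $\mathcal M^2\psi(\zeta)$ minus the affine function that agrees with it at $-1$ and $0$. By \eqref{interp}, this reproduces $B_l(w)$ up to $O(e^{-Y/2})$ for $|l|\leq\log^2R+1$. For $|\zeta|\leq R$, Cauchy's estimate gives
\begin{align}\label{B}
B_\zeta=\frac{\zeta(\zeta+1)}{2R^2}+o(1),\qquad B_\zeta-B_{\zeta-1}\ll\frac1R=o(r(0)).
\end{align}
If instead $R$ is bounded, we let $\zeta$ range only over fixed integers, and \eqref{B} is immediate from \eqref{interp}.

In both cases set
\[
\tilde P(\zeta,w):=D_k(te^w)e^{\zeta r(w)-B_\zeta}\left(1-e^{-r(w)+B_\zeta-B_{\zeta-1}}\right).
\]
On the major arc the last factor is $(1+o(1))(1-e^{-r(0)})\gg 1/R$. So at the integers $l$ under consideration, $\tilde P(l,w)$ equals $P_{k+l}(te^w)$, exactly if $R$ is bounded and with relative error $O(Re^{-Y/2})$ otherwise. Write $w=iu/(2t\sqrt{1-x_k^2})$ and $\gamma:=x_k^2/\sqrt{1-x_k^2}$. The choice of $t$ and the last identity in \eqref{toda} give, on the major arc,
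\[
\tilde P(\zeta,w)e^{-2nw}=P_k(t)\exp\left(\zeta r(0)-\frac{\zeta(\zeta+1)}{2R^2}+i\gamma\zeta u-\frac{u^2}{2}+o(1+u^2)\right).
\]
Its integral over the major arc is a constant times
\begin{align}\label{leftlimit}
\exp\left(\zeta r(0)-\frac{\zeta(\zeta+1)}{2R^2}-\frac{\gamma^2\zeta^2}{2}+o(1)\right).
\end{align}

For $|w|\leq c\eta^2$ and $|l|<L$, \eqref{toda} gives $\partial_w\log D_{k+l}(te^w)\sim 2n$. On the minor arc, \eqref{minor} therefore yields
\[
|P_{k+l}(te^{i\phi})|\leq 2D_{k+l}(t\cos\phi_0)\ll e^{-ct^{2/5}}D_{k+l}(t)\ll Re^{-ct^{2/5}}P_{k+l}(t)
\]
for the integers $l$ under consideration, which is negligible.

If $R\to\infty$, then $\gamma R\to 0$, and \eqref{leftlimit} lets us apply Lemma \ref{transfer} with limit $e^{-z^2/2}$. If $R$ is bounded, we may assume that $R^{-2}+\gamma^2$ converges. By \eqref{leftlimit}, the curvatures $m_{k+l}$ for fixed $l$ all tend to this positive limit. Since $T$ doubles constant sequences, $k$ is again eventually good. This disposes of the last case, and only Lemma \ref{stable} is left.

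\subsection{Handling the limiting density.}\label{twsec}

We compare $M:=-(\log f)''$ with an algebraic function, bound the discrepancy on a complex strip, and then run \eqref{cont} on shrinking strips. The decimals below are roundings of elementary expressions, and no numerical values of $q$ are used.

\begin{proof}[Proof of Lemma \ref{stable}]
\emph{Step 1: an equation for $M$.} Put $p:=F'/F$, $a:=q^2/p$ and $b:=p+a+2q'/q$. From \eqref{tw} and Painlev\'e II,
\[
p'=-ap,\quad a'=a(b-p),\quad b'=ab-\frac2a,\quad s=\frac{(b-p-a)^2}{4}-ap-\frac1a.
\]
Hence $M=q^2-(\log p)''=ab$. As in Deift's argument \cite[Section 5]{BLS}, we have $(pb)'=-2p/a<0$ and $pb\to 0$ at $+\infty$. So $M>0$ on $\R$. For $h:=\log M$ we find $h'=a+b-p-2/M$ and $h''=2M-2/a+2h'/M$. Since $(a+b-p)^2=4(s+1/a+M)$, it follows that
\begin{align}\label{p34}
h''+\tfrac12(h')^2=2s+4M-2M^{-2}.
\end{align}
This is a form of Painlev\'e XXXIV; compare the description of $f$ as a $\tau$-function in \cite{FW}.

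\emph{Step 2: a change of variable.} For $|\Im x|<1$ let
\[
C:=\sqrt{1+x^2},\quad Z:=\frac xC,\quad\mu:=e^{-\frac23\operatorname{arsinh}x},\quad\Omega:=\mu^{-3},\quad s:=\mu^{-2}-2\mu.
\]
The last formula makes $\mu$ a zero of the right side of \eqref{p34}. We have $ds/dx=\frac83\mu^{-1/2}$, so $x\mapsto s$ is an analytic diffeomorphism of $\R$. From now on primes denote derivatives in $x$. Then $\partial_s^2=\mu\DD$, where
\[
\DD\psi:=\frac9{64}\left(\psi''-\frac{\psi'}{3C}\right),\qquad\sigma:=\DD\log\mu=\frac{1+3Z}{32C^2}.
\]
Write $M=\mu e^g$ and $M_i=\mu e^{g_i}$, so that $g_0=g$. Equations \eqref{p34} and \eqref{cont} become
\begin{gather}
\frac9{256}\left(g''-\frac{g'}{C}+\frac{(g')^2}{2}\right)+S=e^g-1+\frac\Omega2(1-e^{-2g}),\qquad S:=\frac{2+3Z}{128C^2},\label{geq}\\
e^{g_{i+1}}=e^{g_i}-2^{-i-1}(\DD g_i+\sigma).\label{giter}
\end{gather}
It suffices to show that the $g_i$ are real on $\R$, and holomorphic and uniformly bounded on one strip about $\R$.

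By \eqref{hm}, $p\sim(8\pi s)^{-1}e^{-4s^{3/2}/3}$ in the right sector and $p\sim s^2/4$ in the left one. Cauchy's estimates give $M/\mu=1+O(|s|^{-3/2})$ in slightly narrower sectors. Hence $g$, $g'$ and $g''$ are $O(1/|x|)$ as $x\to\infty$ in $|\Im x|\leq 0.9$.

On the line $x=\theta+\frac45i$ we have $|C|^4=(\theta^2+\frac1{25})(\theta^2+\frac{81}{25})$. Thus
\[
\int\frac{d\theta}{|C|^4}=\frac{25\pi}{18}<4.364,\qquad\int\frac{|Z|^4}{|C|^4}\,d\theta=\int\left(\frac{3/16}{\theta^2+\frac1{25}}+\frac{13/16}{\theta^2+\frac{81}{25}}\right)^2d\theta<8.411.
\]
By Cauchy--Schwarz, $\int|Z|^2|C|^{-4}\,d\theta<6.059$. Since $\Re Z$ is odd in $\theta$, the $L^2$ norms on this line satisfy
\begin{align}\label{L2}
\|S\|_{L^2}\leq\sqrt{72}/128,\qquad\|\sigma\|_{L^2}\leq 0.24.
\end{align}
By Plancherel's theorem the same bounds hold on each line $\Im x=y$ with $0\leq y\leq\frac45$.

\emph{Step 3: an energy estimate.} On $\R$ we have $-1\leq 128S\leq 5$. Evaluating \eqref{geq} at a positive maximum or a negative minimum of $g$ shows that $|g|\leq 0.04$ there.

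Suppose that $g$ is holomorphic with $|g|\leq 0.13$ on $|\Im x|\leq y$, for some $0\leq y\leq\frac45$. On the line $\Im x=y$ we then have
\[
\frac1{|C|}\leq\frac53,\qquad 0\leq\arg\Omega\leq 2\arcsin\frac45<\frac\pi2+0.284,
\]
\[
\left|\frac{e^g-1}{g}-1\right|\leq 0.068,\qquad\left|\arg\frac{1-e^{-2g}}{2g}\right|\leq 0.134.
\]
Multiply \eqref{geq} by $e^{-0.42i}\bar g$, integrate along the line, integrate the first term by parts, and take real parts. The term containing $\Omega$ has nonnegative real part, and we discard it. Put $P:=\|g\|_{L^2}$ and $Q:=\frac3{16}\|g'\|_{L^2}$. Since $\cos 0.42>0.913$, we get
\[
0.913(P^2+Q^2)\leq 0.068P^2+0.065Q^2+\tfrac5{16}PQ+\|S\|_{L^2}P.
\]
Hence $0.688(P^2+Q^2)\leq\|S\|_{L^2}P$, and by \eqref{L2},
\begin{align}\label{energy}
P^2+Q^2\leq 0.097P.
\end{align}
Maximizing $PQ$ subject to \eqref{energy}, we find that on the line
\[
\sup|g|^2\leq\tfrac{16}{3}PQ\leq\sqrt3\,(0.097)^2<(0.128)^2.
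\]
By reflection and the maximum principle, $|g|\leq 0.128$ on $|\Im x|\leq y$, which improves the assumed bound. Now $M/\mu$ is meromorphic and tends to $1$ at both ends of the strip. So the set of admissible $y$ is both open and closed in $[0,\frac45]$. It follows that \eqref{energy} holds for $y=\frac45$.

\emph{Step 4: the iteration.} For a real function $\psi(x)=\int\hat\psi(\xi)e^{i\xi x}\,d\xi$, put
\[
\|\psi\|_\rho:=\int|\hat\psi(\xi)|e^{\rho\xi}\,d\xi=\int|\hat\psi(\xi)|\cosh(\rho\xi)\,d\xi.
\]
This norm is submultiplicative and increasing in $\rho\geq 0$, and it bounds $|\psi|$ on $|\Im x|\leq\rho$. The function $1/C$ is a mixture of Gaussians and so has a positive Fourier transform. Hence $\|1/C\|_\rho=(1-\rho^2)^{-1/2}$. Expanding $g_{i+1}=g_i+\log(1-2^{-i-1}e^{-g_i}(\DD g_i+\sigma))$ in power series gives
\begin{align}\label{step}
e^{-\|g_{i+1}\|_\rho}\geq e^{-\|g_i\|_\rho}-2^{-i-1}\|\DD g_i+\sigma\|_\rho.
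\end{align}
The series converges, and defines a real $g_{i+1}$, whenever the right side is positive.

Let $\rho<\frac45$ and $\kappa:=\sec(5\pi\rho/8)$. Cauchy--Schwarz, Plancherel's theorem on $\Im x=\frac45$, and the formula $\int_\R\frac{\cosh\beta\xi}{\cosh\alpha\xi}\,d\xi=\frac\pi\alpha\sec\frac{\pi\beta}{2\alpha}$ give
\begin{align}\label{embed}
\|\psi\|_\rho^2\leq\frac5{32}(1+\kappa)\|\psi\|_{L^2}^2,\qquad\|\psi'\|_\rho^2\leq\frac5{32}\left(\frac{5\pi}{16}\right)^2(1+2\kappa^3-\kappa)\|\psi\|_{L^2}^2.
\end{align}

Set $\rho_1:=\frac23$ and $\rho_{i+1}:=\rho_i-\delta_i$, where $\delta_i:=0.195\cdot 2^{-(i-1)/2}$. Since $0.195(2+\sqrt2)<\frac23$, the $\rho_i$ have a positive limit, and $\rho_{i+1}\geq(1+\sqrt2)\delta_i$. With $N_i:=\|g_i\|_{\rho_i}$, we claim that
\begin{align}\label{claim}
e^{-N_i}\geq 0.66+0.2\cdot 2^{-i}\qquad(i\geq 1).
\end{align}

At $\rho=\frac23$ we have $\kappa=\sqrt6+\sqrt2$, and \eqref{embed} gives $\|\psi\|_\rho\leq 0.872\|\psi\|_{L^2}$ and $\|\psi'\|_\rho\leq 4.116\|\psi\|_{L^2}$. By \eqref{step} and \eqref{L2},
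\[
1-e^{-N_1}\leq 0.872P+\frac38\left(4.116+\frac{0.872}{\sqrt5}\right)Q+0.12\cdot 0.872\leq 0.872P+1.69Q+0.105.
\]
On the disc \eqref{energy},
\[
0.872P+1.69Q\leq 0.0485\left(0.872+\sqrt{0.872^2+1.69^2}\right)<0.135.
\]
So $e^{-N_1}\geq 0.76$, which is \eqref{claim} for $i=1$.

Assume \eqref{claim} for $i$, so that $N_i\leq 0.416$. With $\tau:=\delta_i|\xi|$,
\[
\frac{\cosh\rho_i\xi}{\cosh\rho_{i+1}\xi}\geq\cosh\tau+\tanh(2.4\tau)\sinh\tau\geq 1+1.48\tau^2.
\]
The last step uses $\tanh(2.4\tau)\geq 0.98\min(\tau,1)$ and, for $\tau\geq 1$, the bound $e^\tau-1\geq 1.54\tau^2$. Hence, writing $E:=2^{-i-1}\|g_i''\|_{\rho_{i+1}}$,
\[
\|g_i\|_{\rho_{i+1}}\leq N_i-0.225E.
\]
For $\rho\leq\rho_2$ we have $\kappa<\frac53$, so $\|\sigma\|_\rho\leq 0.155$ by \eqref{embed}. We also have $\|1/(3C)\|_\rho\leq 0.38$. As $0.38|\xi|\leq 0.05\xi^2+0.722$, it follows that
\[
\|\DD g_i\|_\rho\leq 0.148\|g_i''\|_\rho+0.102\|g_i\|_\rho.
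\]
Inserting these bounds in \eqref{step} with $\rho=\rho_{i+1}$, we obtain
\begin{align*}
e^{-N_{i+1}}&\geq e^{-N_i}(1+0.225E)-0.148E-2^{-i-1}(0.102\cdot 0.416+0.155)\\
&\geq e^{-N_i}-0.2\cdot 2^{-i-1},
\end{align*}
because $0.66\cdot 0.225>0.148$. This proves \eqref{claim}. Every $g_i$ is therefore real on $\R$ and bounded by $0.416$ on the strip $|\Im x|\leq\lim\rho_i$, as required.
\end{proof}

\end{document}
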